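# Exact Eigenstates for Repulsive Bosons Beyond the Lowest Landau Level and in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ weakly interacting bosons in an isotropic harmonic trap, keeping all oscillator shells. In the plane we find a second ladder of exact eigenstates, which lies outside the lowest Landau level and is the same for every central potential. For delta-function, Gaussian, Coulomb and Yukawa repulsion we prove that these are the lowest intrinsic states of their sectors, and we determine the degeneracy. In $D$ dimensions we find all ground states obeying the linear energy law of the elementary symmetric polynomials. The law gives the lowest level of the shell with $M\ge2$ quanta if and only if $M\le\min(N-1+\lfloor D/2\rfloor,\,2N-2)$. For $D\ge4$, new ground states built from squared simplex volumes thus carry the exact solution past angular momentum $L=N$.

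## I. Introduction

A rotating gas of weakly interacting bosons is one of the few systems in which the entry of a vortex can be followed with exact many-body wavefunctions. In the model of Wilkin, Gunn and Smith [1], the interaction is diagonalised within one degenerate shell of the trap. Bertsch and Papenbrock [2] found numerically that the ground state at angular momentum $2\le L\le N$ is $\tilde e_L$, the $L$-th elementary symmetric polynomial in the variables $z_i-\sum_jz_j/N$. Smith and Wilkin [3] proved that it is an eigenstate of the delta-function interaction, and Refs. [4,5] extended this to other potentials.

Hussein and Vorov [6] then proved that $\tilde e_L$ is a ground state for a wide class of repulsive potentials. Lewin and Seiringer [7] gave a short proof for the delta function, and noted that no exact formula was known for $L>N$. The same states were carried over to traps of higher dimension [8] and used to construct periodic motions [9]. All of this work concerns one ladder of states. In the higher planar shells, the center-of-mass and breathing modes are known to produce copies of the lower levels [10,11].

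Here we construct further ladders, both in the plane and in higher dimensions, and prove when they are the lowest states. We first set up the model and then state the results.

We take $N\ge3$ bosons in $D\ge2$ dimensions, with

$$H=\sum_i\tfrac12\left(-\nabla_i^2+r_i^2\right)+\eta\sum_{i<j}V(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

As in Refs. [1–9], "exact" refers to the operator $\hat V=\sum_{i<j}\hat V_{ij}$ obtained by projecting the interaction onto the shell with $M$ quanta. It gives the spectrum to first order in $\eta$.

We write a state as a symmetric polynomial of degree $M$ in the creation operators $x_i=(x_i^1,\dots,x_i^D)$. The annihilation operators are then the derivatives $\partial_i$. Put $x_{1,2}=X\pm u$, and let $n_{12}$ measure the degree in $u$. The operator $\hat V_{12}$ acts only on $u$ and conserves $n_{12}$, which is even for bosons. Let $V_0$ be its value on constants and $V_2$ its value on harmonic quadratics. The linear law is

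$$\mathcal E(M)=\frac{N(N-1)}2V_0-\frac{NM}4(V_0-V_2).\tag{2}$$

The normalisation of Ref. [3] is $V_0=2$, $V_2=0$.

For a Gaussian potential $\hat V_{12}$ is explicit. Write $\mathbf r_1-\mathbf r_2=c+c^\dagger$, where $c$ annihilates relative quanta, and let $K=c\cdot c/2$. Normal ordering gives

$$e^{-\alpha(c+c^\dagger)^2}\propto e^{-sK^\dagger}\,t^{n_{12}}\,e^{-sK},\qquad t=\frac1{1+2\alpha},\quad s=1-t.$$

Keeping the terms that conserve $n_{12}$, and superposing Gaussians, we obtain

$$\hat V_{12}=\int d\nu(t)\sum_{k\ge0}\frac{s^{2k}}{k!^2}\,K^{\dagger k}\,t^{n_{12}}K^k .\tag{3}$$

We call $V$ *repulsive* if it has this form with $\nu$ a nonzero finite positive measure on $[0,1)$. The delta function is $t=0$, with $0^0=1$. The Coulomb and Yukawa potentials are included, being positive superpositions of Gaussians. Note that $V_0=\int d\nu>V_2=\int t^2d\nu$.

In the plane we use circular components $z_i$ and $w_i$, which create quanta of angular momentum $+1$ and $-1$. The degrees $(M_+,M_-)$ in $z$ and $w$ label sectors, with $L=M_+-M_-$. The lowest Landau level is $M_-=0$. With $z_{1,2}=X\pm u$ and $w_{1,2}=Y\pm v$, any central potential multiplies $u^mv^n$ by a number $V_{mn}$, and $V_{00}=V_0$, $V_{20}=V_2$. For Eq. (3),

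$$V_{mn}=\int d\nu(t)\sum_k\binom mk\binom nk s^{2k}t^{m+n-2k}.\tag{4}$$

For the delta function this is $V_0\delta_{mn}$. We call a state *intrinsic* if its center of mass is unexcited. Our results are as follows.

**(A) A second ladder in the plane.** Define

$$\theta_k=\sum_{i=1}^Nw_i\frac{\partial\tilde e_k}{\partial z_i},\qquad 2\le k\le N.\tag{5}$$

For every central potential with finite matrix elements, and $0\le L\le N-2$,

$$\hat V\theta_{L+2}=\Big[\mathcal E(L)+\frac N2(V_{11}-V_0)\Big]\theta_{L+2}.\tag{6}$$

For repulsive $V$ this is the lowest intrinsic level of the sector $(L+1,1)$. It is nondegenerate unless $V$ is a pure delta function.

For the delta function, the lowest intrinsic level of this sector equals $\mathcal E(L)$ precisely when $0\le L\le N$. A basis of its intrinsic eigenspace consists of $\theta_{L+2}$ (if $L\le N-2$) and $\theta_2\tilde e_L$ (if $L\ge2$).

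**(B) Ground states in any dimension.** For repulsive $V$ we have $\hat V\ge\mathcal E(M)$ on the whole shell. For $M\ge2$, the states attaining this bound form exactly one irreducible $O(D)$ multiplet, with Young diagram $(b+2,2^{p-1})$, for each pair of integers satisfying

$$M=2p+b,\qquad 1\le p\le D/2,\qquad 0\le b\le N-1-p.\tag{7}$$

Hence the bound is attained if and only if $M\le\min(N-1+\lfloor D/2\rfloor,\,2N-2)$. The known ladder is $p=1$.

**(C) Two solvable planar couplings.** Take a repulsive planar potential with $\nu(\{0\})=0$. Add a contact term, so that $V_{mn}\to V_{mn}-g\delta_{mn}$, and use the shifted $V_0$ in Eq. (2).

- At $g=\int(1-t^2)^2d\nu$, the ground state energy in the lowest Landau level is $\mathcal E(L)$ for all $2\le L\le2N$. The ground states are spanned by $\tilde e_L$ and the products $\tilde e_j\tilde e_{L-j}$, keeping those whose indices all lie between $2$ and $N$.
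- At $g=\int s^2d\nu$, the lowest level of every sector with $2\le M_++M_-\le N$ is $\mathcal E(M_++M_-)$. It is doubly degenerate if both $M_\pm\ge2$, and nondegenerate otherwise.

## II. The Pair Sum Rule

Multiplication by a component of $\sum_ix_i$ commutes with $\hat V$, so it is enough to diagonalise $\hat V$ on intrinsic states. These are the translation-invariant polynomials. We identify them with their restrictions to $\sum_ix_i=0$.

Since $n_{ij}=\frac12(x_i-x_j)\cdot(\partial_i-\partial_j)$, on intrinsic states of degree $M$ we have

$$\sum_{i<j}n_{ij}=\frac N2\sum_ix_i\cdot\partial_i-\frac12\sum_ix_i\cdot\sum_j\partial_j=\frac{NM}2.\tag{8}$$

In the plane this holds separately for the $z$ and $w$ quanta.

Now write $\hat V_{12}=A_{12}+W_{12}$, where $A_{12}$ is an affine function of $n_{12}$, or of $m$ and $n$ in the plane. By Eq. (8), $\sum_{i<j}A_{ij}$ is a constant on the intrinsic states of a shell or sector. Two facts follow.

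1. An intrinsic bosonic state with $W_{12}\Psi=0$ is an eigenstate, with this constant as its eigenvalue.
2. If $W_{12}\ge0$ on even polynomials, the constant is a lower bound, and exactly these states attain it.

This is the method of Refs. [6,7]. The new work consists in choosing $A_{12}$ outside the lowest Landau level and finding all solutions of $W_{12}\Psi=0$.

## III. Proof that the $\theta_k$ are Exact Eigenstates and Lowest in Their Sectors

We prove (A) in six steps, working on $\sum z_i=\sum w_i=0$. There $\tilde e_k=e_k$ and $\theta_k=\sum_iw_i\,\partial e_k/\partial z_i$, and we may use $u,v,z_3,w_3,\dots,z_N,w_N$ as independent coordinates.

**(1) The pair content of $\tilde e_k$ and $\theta_k$**

Let $e'_j$ be the elementary symmetric polynomials of $z_3,\dots,z_N$, and let $\theta'_j=\sum_{i\ge3}w_i\,\partial e'_j/\partial z_i$. Thus $e'_0=1$ and $\theta'_0=0$. From

$$e_k=e'_k+2Xe'_{k-1}+(X^2-u^2)e'_{k-2}$$

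we obtain

$$\tilde e_k=\dots-u^2e'_{k-2},\qquad \theta_k=\dots-2uv\,e'_{k-2}-u^2\theta'_{k-2},\tag{9}$$

where the dots are independent of $u$ and $v$. So $\theta_k$ is nonzero and contains only the pair states $1$, $u^2$ and $uv$.

**(2) The eigenvalue**

Choose

$$A_{mn}=V_0-\frac{m-n}2(V_0-V_2)+n(V_{11}-V_0).\tag{10}$$

This equals $V_{mn}$ at $(m,n)=(0,0),(2,0),(1,1)$, whatever the potential. Hence $W_{12}\theta_k=0$. In the sector $(L+1,1)$, Eq. (8) gives $\sum(m-n)=NL/2$ and $\sum n=N/2$, where the sums run over pairs. This proves Eq. (6).

**(3) The lower bound**

In this sector $n$ is $0$ or $1$. By linearity it suffices to treat one value of $t$. Put

$$B_j=t^{2j}-1+j(1-t^2).\tag{11}$$

Then $B_0=B_1=0$ and $B_2=(1-t^2)^2\ge s^2$. Also $B_{j+1}-B_j=(1-t^2)(1-t^{2j})>0$ for $j\ge1$. Equations (4) and (10) give

$$W_{2j,0}=B_j,\qquad W_{2j-1,1}=B_j-s^2+(2j-1)s^2t^{2j-2}.\tag{12}$$

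For $j\ge2$ both are strictly positive, except that $W_{31}=0$ at $t=0$.

The eigenvalue in Eq. (6) is therefore a lower bound on the intrinsic states, for every $L\geq 0$. A state attains it exactly when its pair states are among $1,u^2,uv$, with $u^3v$ also allowed for a pure delta function.

**(4) States with no counter-rotating pair**

Let $\Psi$ be an intrinsic state, in any sector, containing only $u^mv^n$ with $m\ge n$. We show that

$$\Psi=\Phi(\tilde e_2,\dots,\tilde e_N,\theta_2,\dots,\theta_N)\tag{13}$$

for a polynomial $\Phi$. The argument follows the pattern of Solomon's theorem on invariant differential forms [12].

Differentiate $\prod_j(\xi-z_j-\epsilon w_j)$ at $\epsilon=0$ and put $\xi=z_i$. For distinct $z_j$ this gives

$$w_i=-\frac{T(z_i)}{\prod_{j\ne i}(z_i-z_j)},\qquad T(\xi)=\sum_{k=2}^N(-1)^k\theta_k\xi^{N-k}.\tag{14}$$

So the $\theta_k$ can replace the $w_i$ as linear coordinates. Then $\Psi$ is a polynomial in the $\theta_k$ whose coefficients are symmetric rational functions of $z$, with possible poles only on the hyperplanes $z_i=z_j$.

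Near a generic point of $z_1=z_2$, at fixed $\theta$, Eq. (14) reads $w_1=F(u)/u$ and $w_2=-F(-u)/u$, where

$$F(u)=-\frac{T(X+u)}{2\prod_{j\ge3}(X+u-z_j)}$$

is regular. Hence

$$Y=\frac{F(u)-F(-u)}{2u},\qquad uv=\frac{F(u)+F(-u)}2$$

are regular, as are $w_3,\dots,w_N$. Since $u^mv^n=u^{m-n}(uv)^n$ with $m\ge n$, the state $\Psi$ has no pole there.

By symmetry the coefficients have no poles at all. They are therefore symmetric polynomials, which proves Eq. (13).

**(5) The largest pair angular momentum**

Grade polynomials by $m-n$. By Eq. (9), $\theta_2$ has grade $0$. The other arguments of $\Phi$ have top grade $2$, with leading parts

$$-u^2,\qquad -u^2e'_j,\qquad -u^2\theta'_j\qquad(1\le j\le N-2).$$

These leading parts and $\theta_2$ are algebraically independent. Indeed $u$ and the $e'_j$ take arbitrary values. For distinct $z_3,\dots,z_N$ the $\theta'_j$ are independent linear forms in $w_3,\dots,w_N$, by the inversion used in Eq. (14). Finally, $\theta_2$ can be adjusted through $v$.

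No cancellation of leading terms is therefore possible. *If $\Phi$ has total degree $q$ in its arguments other than $\theta_2$, the largest value of $m-n$ in $\Psi$ is exactly $2q$.*

**(6) The degeneracy**

By steps (4) and (5), the intrinsic states in which every pair has angular momentum $0$ or $2$ have the basis

$$\theta_2^{\,j},\qquad\theta_2^{\,j}\tilde e_k\ \ (2\le k\le N),\qquad\theta_2^{\,j}\theta_k\ \ (3\le k\le N),\qquad j\ge0.\tag{15}$$

Every state attaining the bound of step (3) is of this kind. The members of this list in the sector $(L+1,1)$ are $\theta_{L+2}$ for $0\le L\le N-2$, and $\theta_2\tilde e_L$ for $2\le L\le N$.

For the delta function both attain the bound. By Eq. (9), $\theta_2\tilde e_L$ contains $u^3v$ while $\theta_{L+2}$ does not. For every other repulsive potential, only $\theta_{L+2}$ survives. This completes the proof of (A).

## IV. Proof of the Ground State Classification in Any Dimension

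Let $Z_N$ be the space of intrinsic symmetric polynomials of degree at most $2$ in $u$. The group $GL_D$ acts on it. Write $S_\lambda(\mathbb C^D)$ for the irreducible representation with Young diagram $\lambda$, which is zero if $\lambda$ has more than $D$ rows. The main task is to show that

$$Z_N\simeq\mathbb C\oplus\bigoplus_{p=1}^{N-1}\ \bigoplus_{b=0}^{N-1-p}S_{(b+2,\,2^{p-1})}(\mathbb C^D).\tag{16}$$

We use three standard facts [13,14].

- **Cauchy decomposition.** Polynomials in $q$ vectors of $\mathbb C^D$ decompose under $GL_D\times GL_q$ as $\bigoplus_\lambda S_\lambda(\mathbb C^D)\otimes S_\lambda(\mathbb C^q)$.
- **Harmonic polynomials.** Those annihilated by all $\partial_a\cdot\partial_{a'}$, $1\le a,a'\le q$, form $\bigoplus_\lambda[\lambda]\otimes S_\lambda(\mathbb C^q)$. Here $[\lambda]$ is the traceless part of $S_\lambda(\mathbb C^D)$. It is irreducible under $O(D)$ if the first two columns of $\lambda$ have total length at most $D$, and is zero otherwise.
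- **Top component.** In a tensor product of irreducible $GL_D$ representations, the component whose highest weight is the sum of the highest weights occurs once. Every other component has a strictly smaller quadratic Casimir.

**(1) Reduction to $Z_N$**

Take $A_{12}=V_0-\frac12n_{12}(V_0-V_2)$. Every term of Eq. (3) is nonnegative. On $n_{12}=2j\ge4$, the $k=0$ term alone gives $W_{12}\ge\int B_j\,d\nu>0$. On $n_{12}=0$ and $2$ we have $W_{12}=(\int s^2d\nu)K^\dagger K$.

Thus $\hat V\ge\mathcal E(M)$ on intrinsic states, with equality exactly when

$$\Psi\in Z_N\quad\text{and}\quad(\partial_i-\partial_j)^2\Psi=0\ \text{ for all } i<j.\tag{17}$$

States with center-of-mass quanta lie strictly higher, because $\mathcal E$ is strictly decreasing.

**(2) Constructing the states**

For $p\le D$ and a set $I$ of $p+1$ particles, let $\Delta_I$ be the determinant with rows $(1,x_i^1,\dots,x_i^p)$, $i\in I$. It is proportional to the volume of a simplex. With $\tilde x_k=x_k-\sum_jx_j/N$, define

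$$\Psi_{p,b}=\sum_{|I|=p+1}\Delta_I^2\;e_b\big(\tilde x^1_k:k\notin I\big),\qquad0\le b\le N-1-p.\tag{18}$$

This is symmetric and intrinsic. If $I$ contains both or neither of particles $1$ and $2$, its term has degree at most $2$ in $u$. Otherwise the degree is at most $3$. The sum is even in $u$, so $\Psi_{p,b}\in Z_N$.

Each raising operator $\sum_ix_i^\mu\,\partial/\partial x_i^{\mu'}$ with $\mu<\mu'$ annihilates $\Psi_{p,b}$. It is therefore a highest weight vector of weight $(b+2,2^{p-1})$, provided it is nonzero.

To check this, place the last $p-1$ particles at the unit vectors of axes $2,\dots,p$. Place the other $n=N-p+1$ on the first axis, at points $z_i$ with $e_1(z)=0$. Only sets $I$ containing all of the last $p-1$ particles contribute, and

$$\Psi_{p,b}=\sum_{i<j\le n}(z_i-z_j)^2e_b(z_k:k\ne i,j)=(n-1-b)\,e_1e_{b+1}-n(b+2)\,e_{b+2}.\tag{19}$$

The second equality follows by expanding the square and using

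$$\sum_iz_i^2\,e_b(z_k:k\ne i)=e_1e_{b+1}-(b+2)e_{b+2}.$$

Since $2\le b+2\le n$, Eq. (19) does not vanish identically on $e_1=0$. So every summand of Eq. (16) occurs. For $p=1$ we also see that $\Psi_{1,b}\propto\tilde e_{b+2}$.

**(3) Clusters of maximal degree**

We need three properties of $Z_{p+1}$, the corresponding space for $p+1$ particles.

(i) *Its elements have degree at most $2p$.* For a normalised element of degree $M$, Eq. (8) gives

$$\frac{(p+1)M}2=\sum_{i<j}\langle n_{ij}\rangle\le p(p+1).$$

Equality requires $n_{ij}\Psi=2\Psi$ for every pair.

(ii) *Its part $T_p$ of degree $2p$ is $S_{(2^p)}(\mathbb C^D)$.* Apply the Cauchy decomposition to $p$ orthonormal Jacobi vectors. The $n_{ij}$ act on the factor $S_\lambda(\mathbb C^p)$ as the generators given by the projectors onto the pair directions. These projectors span the symmetric $p\times p$ matrices, which generate the Lie algebra $\mathfrak{gl}_p$. A common eigenvector thus spans a one-dimensional representation, and so $\lambda=(2^p)$. This component occurs by step (2).

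(iii) *Its part of degree $2p-1$ has no component $(2^{p-1},1)$.* We have $S_{(2^{p-1},1)}(\mathbb C^p)=\det^2\otimes(\mathbb C^p)^*$. Under permutations of the $p+1$ particles this is the standard representation, which has no invariant vector.

**(4) Excluding all other states**

On $\sum x_i=0$, the center of mass of the first $p+1$ particles is fixed by the remaining coordinates. Permutations and pair operators within this cluster act only on its relative coordinates. Hence

$$Z_N\subset Z_{p+1}\otimes\mathbb C[x_{p+2},\dots,x_N].\tag{20}$$

Fix a degree $M>0$. For $\Psi\in Z_N$ of this degree, let $g_p\Psi$ be its component in $T_p\otimes\mathbb C[x_{p+2},\dots,x_N]$. Let $F_p$ consist of those $\Psi$ with $g_q\Psi=0$ for all $p<q\le N-1$.

Then $F_{N-1}$ is the whole degree-$M$ space. Also $F_0=0$, since $g_1\Psi=0$ implies $n_{ij}\Psi=0$ for all pairs, and hence $\Psi=0$ by Eq. (8). The map $g_p$ commutes with $GL_D$ and is injective on $F_p/F_{p-1}$. It remains to identify its image.

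Let $\Psi\in F_p$ with $g_p\Psi\ne0$, and put $b=M-2p$. If $p=N-1$, then $b=0$ and $g_p\Psi\in T_p$, as required.

Otherwise expand $\Psi$ in $Z_{p+2}\otimes\mathbb C[x_{p+3},\dots,x_N]$. Since $g_{p+1}\Psi=0$, property (i) shows that only elements of $Z_{p+2}$ of degree at most $2p+1$ occur. Expand these in the relative coordinates of the first $p+1$ particles and in

$$y=x_{p+2}-\frac1{p+1}\sum_{i\le p+1}x_i=\frac{p+2}{p+1}\,x_{p+2}+\frac1{p+1}\sum_{k>p+2}x_k .$$

Their $T_p$ components have degree at most $1$ in $y$. By Pieri's rule, the parts linear in $y$ lie in

$$T_p\otimes\mathbb C^D=S_{(3,2^{p-1})}(\mathbb C^D)\oplus S_{(2^p,1)}(\mathbb C^D).\tag{21}$$

Property (iii), applied to $Z_{p+2}$, excludes the second summand. So $g_p\Psi$ has degree at most $1$ in $x_{p+2}$, and its linear part couples $x_{p+2}$ to $T_p$ in the top component. By symmetry the same holds for each of $x_{p+2},\dots,x_N$.

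The total degree in these variables is $b$, so $0\le b\le N-1-p$. Moreover, $g_p\Psi$ is determined by its part that is multilinear in the first $b$ of them. This part is a tensor

$$\Theta\in T_p\otimes(\mathbb C^D)^{\otimes b}.$$

It is symmetric in the last $b$ factors. Thus every two factors of this product are coupled to their top component.

The quadratic Casimir is a constant plus a sum of two-factor terms. Each term therefore has the same eigenvalue on $\Theta$ as on the product of highest weight vectors. Hence $\Theta$ lies in the top component, $S_{(b+2,2^{p-1})}(\mathbb C^D)$.

Each quotient $F_p/F_{p-1}$ is thus either zero or this one representation. Together with step (2), this proves Eq. (16).

**(5) Removing the traces**

On intrinsic states, the operators $(\partial_i-\partial_j)^2$ span all the $\partial_a\cdot\partial_{a'}$ of the $N-1$ Jacobi vectors. In the Cauchy decomposition, each summand of Eq. (16) is $S_\lambda(\mathbb C^D)$ times a single vector of $S_\lambda(\mathbb C^{N-1})$. Condition (17) therefore selects exactly its traceless part $[\lambda]$.

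The first two columns of $\lambda=(b+2,2^{p-1})$ both have length $p$. So $[\lambda]\ne0$ if and only if $2p\le D$. This proves (B).

For an explicit member of the multiplet, let $x^1,\dots,x^p$ in Eq. (18) be the positive circular components in $p$ orthogonal planes. This state is harmonic and has angular momenta $(b+2,2,\dots,2)$ in those planes. Their sum $L$ equals $M$, the largest value possible in the shell. It is therefore a ground state at total angular momentum $L$, and $L$ reaches $N-1+p$.

## V. Proof for the Two Planar Couplings

Both parts of (C) follow from the classifications above. By linearity it suffices to check the pair inequalities for one $t\in(0,1)$. In both cases $V_0>V_2$, so states with center-of-mass quanta lie above the bound.

**(1) The coupling $g=(1-t^2)^2$**

Here $V_0=2t^2-t^4$ and $V_2=t^2$. Take $A=V_0-\frac m2(V_0-V_2)$. Then $W_{00}=0$ and $W_{2j,0}=t^2B_{j-1}$ for $j\ge1$. So $W_{m0}$ vanishes for $m=0,2,4$ and is positive for larger even $m$.

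By step (5) of Sec. III, the states attaining the bound are the polynomials of degree at most $2$ in $\tilde e_2,\dots,\tilde e_N$. These exist for every $2\le L\le2N$.

**(2) The coupling $g=s^2$**

Here $V_0=1-s^2$ and $V_{20}=V_{11}=V_{02}=t^2$, so $V_0-V_2=2st$. Take $A=V_0-2jst$ on $m+n=2j$. Then $W=0$ for $j\le1$. For $j\ge2$, Eq. (4) gives

$$V_{mn}\ge t^{2j}\ge t^2-(j-1)t^2(1-t^2)>t^2-2(j-1)st=A\qquad(m\ne n),$$

$$V_{jj}\ge(s^2+t^2)^j-s^2=(1-2st)^j-s^2>A.$$

The states attaining the bound are therefore exactly those of $Z_N$. For $D=2$ and $2\le M\le N$, Eq. (16) gives $S_{(M)}$, together with $S_{(M-2,2)}$ when $M\ge4$. The first contains every weight $(M_+,M_-)$ once. The second contains it once if both $M_\pm\ge2$, and not otherwise. This proves (C).

## VI. Discussion and Conclusions

The elementary symmetric polynomials are the first of several exact ladders. In the plane they are joined by the $\theta_k$, and Eq. (15) shows that no further ladder can be built from pairs of angular momentum $0$ and $2$. For $D\ge4$ they are joined by the $\Psi_{p,b}$ with $p\ge2$. For the delta function with $D\ge2N-2$, the linear law continues until the energy vanishes at $M=2N-2$. The lowest level of every shell is then known.

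The $\theta_k$ have a direct physical meaning. The operator $\sum_iw_i\,\partial/\partial z_i$ is proportional to the part of the counter-rotating quadrupole operator that stays within a shell, and it maps $\tilde e_L$ to the single eigenstate $\theta_L$. The low-frequency response to this operator is therefore one sharp line, at frequency $\eta N(V_{11}-V_2)/2$, for every $2\le L\le N$. For the delta function, $\theta_2$ generates the breathing mode of Ref. [11]. The states $\theta_2\tilde e_L$ are thus known copies of the old ladder, whereas the $\theta_k$ with $k\ge3$ are independent of them.

Related polynomials occur in other problems. If $w_i$ is read as a species label, expressions like Eq. (5) appear in the exact states of two-component gases [15,16]. Polynomials linear in the counter-rotating operators also generate the solvable states of anyons [17]. The $p=1$ part of Eq. (16) is analogous to the coordinate ring of a tangential variety, computed in Ref. [18].

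There are limits to these results. For the planar delta function we have not found the ground state at $L>N$. Result (B) shows only that its energy lies strictly above $\mathcal E(L)$.

Nor does the linear law continue to the lowest levels with $M_-=2$. Let $P_{mn}=\sum_i\tilde z_i^m\tilde w_i^n$ and $G=\binom N2-\hat V/V_0$. For the delta function, $G$ sums over pairs the terms with nonzero pair angular momentum. For $N\ge4$ the intrinsic sector $(2,2)$ has the basis $P_{11}^2$, $P_{22}$, $P_{20}P_{02}$. We have $GP_{11}^2=0$ and, modulo $P_{11}^2$,

$$GP_{22}=\tfrac N4P_{22}+\tfrac14P_{20}P_{02},\qquad G(P_{20}P_{02})=-\tfrac N2P_{22}+\left(N-\tfrac12\right)P_{20}P_{02}.$$

The largest eigenvalue of $G$ is thus $\frac18\big[5N-2+\sqrt{(N-2)(9N-2)}\big]$. The lowest intrinsic energy in this sector is already not a rational function of $N$.

## References

1. N. K. Wilkin, J. M. F. Gunn and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998).
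2. G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999).
3. R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000); cond-mat/0005230.
4. T. Papenbrock and G. F. Bertsch, cond-mat/0008286.
5. W.-J. Huang, cond-mat/0008330.
6. M. S. Hussein and O. K. Vorov, cond-mat/0102505 and cond-mat/0112494.
7. M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009); arXiv:0906.0741.
8. O. K. Vorov, M. S. Hussein and P. Van Isacker, cond-mat/0207339.
9. M. De Clerck and O. Evnin, arXiv:2003.03684.
10. B. Craps, M. De Clerck, O. Evnin and S. Khetrapal, Phys. Rev. A **100**, 023605 (2019).
11. L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).
12. L. Solomon, Nagoya Math. J. **22**, 57 (1963).
13. R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009).
14. M. Kashiwara and M. Vergne, Invent. Math. **44**, 1 (1978).
15. S. Bargi *et al.*, cond-mat/0702002.
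16. T. Papenbrock, S. M. Reimann and G. M. Kavoulakis, arXiv:1107.4517.
17. G. Dunne, A. Lerda, S. Sciuto and C. A. Trugenberger, Nucl. Phys. B **370**, 601 (1992).
18. L. Oeding and C. Raicu, Collect. Math. **65**, 303 (2014).
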